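# Limits of self-observation, or Ideal Dynamics, Real Dynamics and the memory of Schrödinger's cat

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Kupervasser argued that unitary (Ideal) dynamics and dynamics with reduction (Real) differ, but that an observer inside the system lacks the memory to detect the difference. We determine how much memory is needed. A system of $n$ qubits evolves by a fixed unitary $U$. The observer acts on one of these qubits, knows $U$ and the initial state, and has $m$ qubits of quantum memory and unlimited classical memory. For all but a doubly exponentially small fraction of $U$, no such observer distinguishes the two dynamics in $T$ steps with advantage above $O(n^{3/2}T^{5/4}2^{-(n-m)/4})$. Conversely, $O(n\,4^{n-m})$ steps suffice to detect complete reduction. A test in polynomial time is therefore possible exactly when $n-m=O(\log n)$.

## Introduction.

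Unitary evolution of a finite system is reversible and recurrent. Reduction and coarse-graining are not. Kupervasser [1] proposed that this conflict cannot be observed from inside, and that what is observed does not depend on the form or size of the noise. His argument was qualitative. It centred on one test, the observation of a recurrence, which fails because the recurrence erases the record.

Three questions remain:

1) Can some other test succeed, if the observer knows the dynamics exactly and uses measurement and feedback?
2) How much memory does such a test need, and of which kind?
3) For how long are the two dynamics indistinguishable?

We answer them for typical unitary dynamics, within standard quantum mechanics. The results are stated in Parts 3 and 4 and proved in the Appendices.

## Part 1. The paradox of the self-observing cat and known approaches.

The first approach concerns limits of observation. Breuer [2] proved that an observer cannot discriminate all states of a system that contains it. This does not prevent discrimination of two known dynamics, and Deutsch [3] described an interference experiment that detects reduction. Aaronson, Atia and Susskind [4] related the difficulty of such experiments to circuit complexity.

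The second approach is typicality. The closest earlier work is that of Figueroa-Romero, Modi and Pollock [5], who consider the same Haar-random dynamics as we do. They show that the multi-time process seen by a subsystem is nearly Markovian when $d_E\gg d_S^{2T+1}$. For one qubit among $n$, this covers about $n/2$ steps. They remark that later detection would usually require entangling resources. Theorem 1 makes this remark quantitative and reaches exponentially long times. Related results for restricted classes of measurements are in [6,7].

The third approach bounds the memory. The learning lower bounds of [8] concern states and channels unknown to the observer. Girish and Raz [9] replace $T$ measurements in a computation of space $S$ by an explicit pseudorandom seed of length $O(S\log T)$, where $S$ counts classical as well as quantum memory. Zonnios and Binder [10] study process discrimination with bounded coherent memory in general.

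Our observer is chosen after $U$ is known, so averaging over $U$ for a fixed observer proves nothing. A direct union bound also fails, because an observer with unlimited classical memory has more free parameters than $U$.

## Part 2. Definition of Ideal Dynamics, Real Dynamics and the observer.

The system is $E=q\otimes B$, of dimension $D=2^n$, where $q$ is one qubit, called the port. The observer has a quantum memory $O$ of dimension $M=2^m$ and a classical notebook of unlimited size. Round $t$ has three stages:

1) The unitary $U$, the same in every round, acts on $E$.
2) The observer applies any instrument with finitely many outcomes to $O\otimes q$ and records the outcome. The instrument may depend on all earlier outcomes.
3) A noise unitary $N_t$ acts on $E$.

After $T$ rounds the observer accepts or rejects on the basis of its notebook. Its strategy $S$ may depend arbitrarily on $U$, on the initial state and on the law of the noise. Its computing power is unlimited. An observer that is itself a closed system of $m$ qubits is a special case.

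**Ideal Dynamics** has $N_t=1$.

**Real Dynamics** has a random sequence $(N_t)$ with any fixed law, independent of everything else. Correlations in time are allowed. This includes every projective reduction $\rho\mapsto\sum_jP_j\rho P_j$, which is an average over random phases, applied at any rate. It also includes random external fields. *Complete reduction* means reduction in a fixed orthonormal basis of $E$ after every round.

**Coarse-grained Dynamics** replaces stage 1 by resetting $E$ to the maximally mixed state. The observer then receives a fresh maximally mixed qubit in every round.

Let $P(S)$ be the acceptance probability in a given Ideal or Real Dynamics, and $P_0(S)$ that in Coarse-grained Dynamics. Put
$$\delta_T(U)=\sup_S|P(S)-P_0(S)|.$$
Throughout, $C$ and $c$ denote positive absolute constants.

## Part 3. Indistinguishability of Ideal and Real Dynamics.

**Theorem 1.** *Fix $n$, $m$, any initial state of $O\otimes E$, and any law of the noise, including no noise. For all $U$ outside a set of Haar measure at most $\exp(-2^{n/2})$, and for all $T$,*
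$$\delta_T(U)\le C\,n^{3/2}\,T^{5/4}\,2^{-(n-m)/4}.\tag{1}$$

The reference $P_0$ does not involve the noise. Hence, outside the two exceptional sets, Ideal Dynamics and any given Real Dynamics differ by at most twice the right side of (1). If $m\le(1-\eta)n$ with $\eta>0$ fixed, the difference is exponentially small for $T\le2^{\eta n/6}$.

The theorem also covers a cat that observes itself. Take any program of $T$ steps on $m$ qubits, consisting of unitaries and one-qubit reductions. Replace each reduction by a controlled-$Z$ gate between that qubit and the port. In Coarse-grained Dynamics this gate performs exactly the required reduction. In Ideal Dynamics the whole evolution of $O\otimes E$ is unitary. The two final states of $O$ are within trace distance $\delta_T$, for all programs at once, including those designed to restore the lost coherence.

The proof has three ideas.

1) Given the notebook, the state has Schmidt rank at most $M$. After one round, all its possible successors are supported in one subspace of $E$ of dimension $4M$.
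2) A theorem of Dvoretzky type (Lemma 2) cuts this dimension back to $M$ at small cost. It is applied to the best advantage attainable in the remaining rounds, so strategies are never counted. It builds on Milman's method [11], which was applied to entanglement in [12].
3) To separate the present use of $U$ from its later uses, we let the observer overwrite $U$ on the subspace already visited. This resembles Unruh's presampling of random oracles [13].

## Part 4. The experimental check of Ideal Dynamics.

**Theorem 2.** *Let $0\le m\le n-1$, and let $E$ start in a fixed pure state with $O$ blank. For every $U$ and $\nu\ge1$ there is a strategy of $\nu n$ rounds that accepts*

1) *with probability at least $1-4^{n-m}/\nu$ in Ideal Dynamics;*
2) *with probability at most $4^{n-m+1}/\nu$ in Coarse-grained Dynamics;*
3) *with probability at most $4^{n-m+1}/\nu$ under complete reduction, provided $U$ lies outside a set of Haar measure at most $CD\exp(-cD/n^2)$.*

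The strategy combines the rank argument behind the Page time [14] with a Pauli estimator of the kind used in circuit cutting [15].

Let $T_*$ be the least number of rounds in which some observer distinguishes Ideal Dynamics from complete reduction with advantage $1/2$. Theorems 1 and 2 give the following.

**Corollary.** *In the setting of Theorem 2, for all but a doubly exponentially small fraction of $U$,*
$$c\,n^{-6/5}\,2^{(n-m)/5}\le T_*\le10\,n\,4^{n-m}.$$

| Quantum memory | Time needed for the test |
|---|---|
| $m=n-1$ | $O(n)$ |
| $n-m=O(\log n)$ | polynomial in $n$ |
| $(n-m)/\log n\to\infty$ | $2^{\Theta(n-m)}$ |

## Part 5. Conclusion.

For typical dynamics, the indistinguishability proposed in [1] holds for exponentially long times against every observer whose quantum memory is a fixed fraction, less than one, of the system. Classical records of any size do not help. It fails in polynomial time once the quantum memory comes within $O(\log n)$ qubits of the system.

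The memory threshold is thus determined, but the constant in the time exponent is only located between $1/5$ and $2$. We do not treat local Hamiltonians. The initial state and the noise must be fixed independently of $U$. Some such condition is necessary, since the initial state $U^{-1}(|0\rangle\otimes\varphi)$ is detected in one round.

## Appendix A. Concentration of measure.

The symbol $\|\cdot\|$ denotes the vector or operator norm. Operators on $E$ also act on $O\otimes E$.

We use one published result [16, Corollary 17]. If $f$ is $\lambda$-Lipschitz on the unitary group $\mathrm U(N)$ in the Hilbert–Schmidt norm, then for Haar measure
$$\Pr(f\ge\mathbb Ef+t)\le\exp(-cNt^2/\lambda^2).\tag{2}$$

We also use two elementary facts. A subset of the unit ball of a $p$-dimensional real normed space contains a $\theta$-net of size at most $(3/\theta)^p$, for $\theta\le1$. The maximum of $N$ variables with upper tails $e^{-at^2}$ has mean at most $C\sqrt{(1+\log N)/a}$.

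**Lemma 1.** *Let $H\subset E$ have dimension at least $D/2$ and projector $P_H$. Let $J:\mathbb C^M\to H$ be a uniformly random isometry, and let $Y$ be Hermitian with $\|Y\|\le1$. Then*
$$\mathbb E\|J^\dagger YJ\|\le 2|\operatorname{tr}YP_H|/D+C\sqrt{M/D}.$$

*Proof.* For a unit vector $v$, the quantity $\langle Jv,YJv\rangle$ is a 2-Lipschitz function of a Haar unitary on $H$. Its mean is $a=\operatorname{tr}(YP_H)/\dim H$. The norm of $J^\dagger YJ-a$ is at most twice the maximum of $|\langle Jv,YJv\rangle-a|$ over a $1/4$-net of the sphere, which has size at most $12^{2M}$. Apply (2). ∎

## Appendix B. Reduction of dimension.

Suprema over states are taken over unit vectors.

**Lemma 2.** *Let $\mathcal L$ have dimension $L\ge8M$. Let $F,F_0\subset\mathcal L$ satisfy $\dim F\le4M$ and $\dim F_0=M$. Let $G$ be a 2-Lipschitz function on the unit sphere of $O\otimes\mathcal L$, invariant under unitaries of $O$. For $R$ Haar-distributed on $\mathcal L$,*
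$$\mathbb E\sup_{\Psi\in O\otimes F}G(R\Psi)\le\mathbb E\sup_{\Psi\in O\otimes F_0}G(R\Psi)+C(m+1)\sqrt{\frac{M\log L}{L}}.$$

*Proof.* Enlarge $F$ to dimension $4M$. An $r$-frame is a list of $r$ orthonormal vectors, viewed as an isometry. Let $s$ range over sequences $s_1\ge\dots\ge s_M\ge0$ with $\sum s_i^2=1$. For an $M$-frame $w$ put
$$g(s,w)=G\Big(\sum_is_i|i\rangle\otimes w_i\Big).$$
For an $r$-frame $w$, let $g_r(s,w)$ be the mean of $g$ over uniformly random completions of $w$ to an $M$-frame in $\mathcal L$.

By the Schmidt decomposition and the invariance of $G$, each $\Psi\in O\otimes F$ satisfies $G(R\Psi)=g(s,Rf)$ for some $s$ and some $M$-frame $f$ in $F$. With $r'=\lfloor r/2\rfloor$,
$$g(s,Rf)=g_0(s)+\sum_{r=1,2,4,\dots,M}Z_r,\qquad Z_r=g_r(s,Rf_{\le r})-g_{r'}(s,Rf_{\le r'}).\tag{3}$$
Here $g_0(s)=\mathbb EG(R\Psi_s)$ for any $\Psi_s\in O\otimes F_0$ with Schmidt coefficients $s$. So $g_0(s)$ is at most the first term on the right side of the lemma. It remains to bound $\mathbb E\sup Z_r$ for each $r$. Note that $Z_r$ depends only on $s$ and the first $r$ vectors of $f$.

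*Tail of $Z_r$.* Fix $s,f$ and condition on $Rf_{\le r'}=w$. Choose an $r$-frame $w^+$ extending $w$. Then $Rf_{\le r}$ has the law of $Ww^+$, where $W$ fixes $w$ and is Haar on its orthogonal complement, of dimension at least $L/2$.

The function $W\mapsto g_r(s,Ww^+)$ has mean $g_{r'}(s,w)$. It is an average of the functions $g(s,W\tilde w)$ over completions $\tilde w$ of $w^+$. For each completion,
$$\Big\|\sum_{i>r'}s_i|i\rangle\otimes(W-W')\tilde w_i\Big\|\le s_{r'+1}\|W-W'\|_{HS},\qquad s_{r'+1}^2\le\frac1{r'+1}\le\frac2r.$$
Thus (2) gives
$$\Pr(Z_r>t)\le\exp(-cLrt^2).\tag{4}$$

*Continuity of $Z_r$.* Let $f,\tilde f$ be $r$-frames with $\|f-\tilde f\|\le\theta\le1/4$, and let $P,\tilde P$ project onto their ranges. Put
$$\Lambda=\tilde ff^\dagger+(1-\tilde P)(1-P).$$
Then $\Lambda-1=(\tilde f-f)f^\dagger-\tilde P(1-P)$, which has norm at most $2\theta$. Also $\Lambda f=\tilde f$, and $\Lambda$ maps $\ker P$ into $\ker\tilde P$. Its unitary polar factor $Y$ therefore satisfies $Yf=\tilde f$ and $\|Y-1\|\le4\theta$.

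The unitary $RYR^\dagger$ carries random completions of $Rf$ to those of $R\tilde f$, and does the same for their first $r'$ vectors. If also $\|s-\tilde s\|\le\theta$, each of the two terms of $Z_r$ changes by at most $10\theta$.

*Net.* The pairs $(s,f_{\le r})$ lie in the unit ball of a real normed space of dimension $M+8Mr\le9Mr$, with norm $\max(\|s\|,\|f_{\le r}\|)$. Take a net with $\theta=1/(4\sqrt L)$. By (4),
$$\mathbb E\sup Z_r\le C\sqrt{\frac{Mr\log L}{Lr}}+20\theta\le C\sqrt{\frac{M\log L}{L}}.$$
The factors $r$ cancel, and there are $m+1$ values of $r$ in (3). ∎

## Appendix C. Proof of Theorem 1.

We first bound $\mathbb E\delta_T$. Since $\delta_T$ is convex in the initial state and in the law of the noise, we may take the state pure and $N_1,\dots,N_T$ fixed. We may assume that each outcome of each instrument has a single Kraus operator, because the observer can record the Kraus index and ignore it. The absolute value in $\delta_T$ can be dropped, because the observer can reverse its verdict.

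Put $\kappa=TM/D$. If $\kappa>1/64$, then (1) is trivial. Otherwise put $L=\lceil\sqrt{MD/T}\rceil$, so that
$$L\ge8M,\qquad M/L\le\sqrt\kappa,\qquad TL/D\le2\sqrt\kappa\le1/4.\tag{5}$$

**1. The remaining advantage.** Let $S$ be a strategy for the last $k$ rounds, $W$ a unitary on $E$, and $\Psi\in O\otimes E$. Define $a_k(\Psi;W,S)$ as the acceptance probability when these rounds start from $\Psi$ and use $W$ in place of $U$, minus the acceptance probability in Coarse-grained Dynamics from the same state.

This is a quadratic form in $\Psi$ of norm at most one, and $a_0=0$. Its coarse-grained term depends only on the marginal of $\Psi$ on $O$.

Let the first instrument of $S$ have Kraus operators $A_x$, followed by strategies $S_x$, and write $N=N_{T-k+1}$. For a unit vector $\Phi$, put
$$\tau=\operatorname{Tr}_B|\Phi\rangle\langle\Phi|,\qquad\rho=\operatorname{Tr}_q\tau,\qquad d(\Phi)=\tfrac12\big\|\tau-\rho\otimes\tfrac{\mathbb 1}{2}\big\|_1.$$
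Then
$$a_k(W^\dagger\Phi;W,S)\le d(\Phi)+\sum_xa_{k-1}(NA_x\Phi;W,S_x).\tag{6}$$
Indeed, let $Y_x$ be the effect on $O$ for acceptance by $S_x$ in Coarse-grained Dynamics, and let $Y=\sum_xA_x^\dagger(Y_x\otimes\mathbb 1)A_x$. Then $0\le Y\le1$. The left side of (6) minus the sum on the right equals $\operatorname{tr}Y(\tau-\rho\otimes\mathbb 1/2)$, which is at most $d(\Phi)$.

**2. Overwriting $U$.** For a subspace $\mathcal K\subset E$, let $\mathcal U(\mathcal K)$ be the group of unitaries equal to the identity on $\mathcal K^\perp$. Define
$$V_k(\Psi;U,\mathcal K)=\sup_{R\in\mathcal U(\mathcal K),\,S}a_k(\Psi;UR,S).$$
This function is nonnegative and homogeneous of degree two. It satisfies
$$|V_k(\Psi)-V_k(\Psi')|\le\|\Psi-\Psi'\|\,(\|\Psi\|+\|\Psi'\|).\tag{7}$$

**Claim.** *Let $\dim\mathcal K\le(T-k)L$, and let $F\perp\mathcal K$ have dimension at most $4M$. Let $U$ be Haar-distributed conditionally on any prescribed restriction $U|_{\mathcal K}$. Then*
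$$\mathbb E\sup_{\Psi\in O\otimes F}V_k(\Psi;U,\mathcal K)\le k\gamma,\qquad\gamma=Cn^{3/2}\kappa^{1/4}.$$

We use induction on $k$; the case $k=0$ is immediate. For $k\ge1$, choose an $L$-dimensional subspace $\mathcal L\supset F$ orthogonal to $\mathcal K$, and an $M$-dimensional subspace $F_0\subset\mathcal L$. These choices depend only on $\mathcal K$ and $F$, and are possible by (5). Put $\mathcal K'=\mathcal K\oplus\mathcal L$ and
$$G_U(\Phi)=\sup_{R\in\mathcal U(\mathcal K'),\,S}a_k\big((UR)^\dagger\Phi;UR,S\big).$$
Every $R\in\mathcal U(\mathcal K)$ fixes $F$ pointwise and belongs to $\mathcal U(\mathcal K')$. Hence
$$V_k(\Psi;U,\mathcal K)\le G_U(U\Psi)\qquad(\Psi\in O\otimes F).\tag{8}$$

**3. Cutting the dimension.** The function $G_U$ is 2-Lipschitz on the unit sphere. It is invariant under unitaries of $O$, since the first instrument can undo them.

For $R\in\mathcal U(\mathcal L)$ we have $G_{UR}=G_U$, and $UR$ has the same conditional law as $U$. We may therefore insert an independent Haar-distributed $R\in\mathcal U(\mathcal L)$. For fixed $U$, apply Lemma 2 to $\Psi\mapsto G_U(U\Psi)$ on $O\otimes\mathcal L$, and then absorb $R$ into $U$ again. By (5),
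$$\mathbb E\sup_{\Psi\in O\otimes F}G_U(U\Psi)\le\mathbb E\sup_{\Psi\in O\otimes F_0}G_U(U\Psi)+Cn^{3/2}\kappa^{1/4}.\tag{9}$$

**4. One round.** Let $J=U|_{F_0}$, and let $\Phi=J\Psi$ with $\Psi\in O\otimes F_0$ a unit vector. Let $B_0,B_1\subset B$ be the smallest subspaces such that
$$JF_0\subset q\otimes B_0,\qquad N^\dagger\mathcal K'\subset q\otimes B_1.$$
Then $\dim B_0\le2M$ and $\dim B_1\le2TL$. Let $P'$ project onto $\mathcal K'$ and $\Pi$ onto $q\otimes B_1$. Put
$$F'=(1-P')N(q\otimes B_0).$$
The subspace $F'$ is orthogonal to $\mathcal K'$, has dimension at most $4M$, and is determined by $U|_{\mathcal K'}$. It depends neither on $\Psi$ nor on the instrument.

Since $A_x$ does not act on $B$, each vector $(1-P')NA_x\Phi$ lies in $O\otimes F'$. Their squared norms sum to at most one. Moreover, $N^\dagger P'N\le\Pi$ and $\Pi$ commutes with $A_x$, so
$$\sum_x\|P'NA_x\Phi\|^2\le\|\Pi\Phi\|^2\le\|J^\dagger\Pi J\|.$$
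Combining (6), (7) and the Cauchy–Schwarz inequality gives
$$G_U(\Phi)\le d(\Phi)+2\|J^\dagger\Pi J\|^{1/2}+\sup_{\Psi'\in O\otimes F'}V_{k-1}(\Psi';U,\mathcal K'),\tag{10}$$
where the supremum is zero if $F'=0$.

To bound $d(\Phi)$, let $\sigma$ run over the three Pauli matrices of the port. Then
$$\tau-\rho\otimes\tfrac{\mathbb 1}{2}=\tfrac12\sum_\sigma X_\sigma\otimes\sigma,\qquad X_\sigma=\operatorname{Tr}_E\big(\sigma|\Phi\rangle\langle\Phi|\big).$$
By duality,
$$\|X_\sigma\|_1=\sup_{\|Y\|\le1}|\langle\Psi|Y\otimes J^\dagger\sigma J|\Psi\rangle|\le\|J^\dagger\sigma J\|.$$
Hence $d(\Phi)\le\frac12\sum_\sigma\|J^\dagger\sigma J\|$, uniformly in $\Psi$.

The isometry $J$ is uniformly distributed into $H=(U\mathcal K)^\perp$, whose codimension is at most $TL$. The subspace $H$ and the projector $\Pi$ are fixed under the conditioning. We have $|\operatorname{tr}\sigma P_H|\le TL$ and $\operatorname{tr}\Pi P_H\le4TL$. Lemma 1 and (5) yield
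$$\mathbb E\|J^\dagger\sigma J\|\le C\sqrt\kappa,\qquad\mathbb E\|J^\dagger\Pi J\|\le C\sqrt\kappa.$$
So the first two terms of (10), maximized over $\Psi$, have mean at most $C\kappa^{1/4}$.

For the last term of (10), condition on $U|_{\mathcal K'}$. This fixes $F'$, and $\dim\mathcal K'\le(T-k+1)L$. By the induction hypothesis its mean is at most $(k-1)\gamma$. Together with (8) and (9), this proves the Claim, with a constant in $\gamma$ that is independent of $k$.

**5. End of the proof.** Take $k=T$ and $\mathcal K=0$. Let $F$ be the support in $E$ of the initial pure state, which has dimension at most $M$. The Claim gives
$$\mathbb E\delta_T\le Cn^{3/2}T\kappa^{1/4}.$$
By convexity this holds for all initial states and noise laws.

Replacing $U$ by $U'$ in one round changes any acceptance probability by at most $\|U-U'\|$. Thus $\delta_T$ is $T$-Lipschitz. By (2), for a sufficiently large absolute constant $C'$,
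$$\Pr\big(\delta_T>\mathbb E\delta_T+C'T\kappa^{1/4}\big)\le\exp(-3D\sqrt\kappa)\le\exp(-3\sqrt{TD}).$$
The sum over $T\ge1$ is at most $\exp(-\sqrt D)$. Since $T\kappa^{1/4}=T^{5/4}2^{-(n-m)/4}$, this proves (1). ∎

## Appendix D. Proof of Theorem 2.

Put $\ell=n-1-m$. The observer performs $\nu$ blocks of $n$ rounds. In Ideal Dynamics each block will begin with $E$ in a pure state that can be computed from the notebook.

Imagine that in the first $n-1$ rounds of a block the port qubit is removed, stored, and replaced by $|0\rangle$. In round $n$, the stored qubits and the port form an $n$-qubit system purified by $B$. Their state therefore has rank at most $2^{n-1}$.

Choose a projector of rank exactly $2^{n-1}$ whose range contains its support. Let $\Gamma$ be twice this projector minus the identity. Then $\Gamma^2=1$, $\operatorname{tr}\Gamma=0$, and $\Gamma$ has mean one in Ideal Dynamics. If the notebook has probability zero in Ideal Dynamics, use any traceless Hermitian $\Gamma$ with $\Gamma^2=1$.

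Expand in Pauli strings on the first $\ell$ qubits:
$$\Gamma=\sum_PP\otimes\Gamma_P.$$
The $\Gamma_P$ are Hermitian. Taking the partial trace of $\Gamma^2=1$ gives $\sum_P\Gamma_P^2=1$.

The actual block is as follows.

1) Choose $P$ uniformly among the $4^\ell$ strings.
2) Measure each of the first $\ell$ removed qubits at once, in an eigenbasis of its factor of $P$. Let $p=\pm1$ be the product of the eigenvalues.
3) Store the next $m$ removed qubits.
4) In round $n$, measure the memory and the port in an eigenbasis of $\Gamma_P$, obtaining an eigenvalue $\mu$. Reset them to $|0\rangle$ and record $X=4^\ell p\mu$.

The early measurements commute with all later operations, so the statistics are those of the imagined stored state. All measurements have rank one, so in Ideal Dynamics $E$ is again pure and known. In each of the three dynamics, conditionally on earlier blocks,
$$\mathbb EX=\langle\Gamma\rangle,\qquad\mathbb EX^2=4^\ell\sum_P\langle\mathbb 1\otimes\Gamma_P^2\rangle=4^\ell.$$
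The conditional mean is $1$ in Ideal Dynamics and $0$ in Coarse-grained Dynamics.

Under complete reduction, $E$ enters each round either in its initial state or in a basis state with a classical label. There are $D+1$ such vectors $e$. By (2) and a union bound, outside a set of measure $CD\exp(-cD/n^2)$,
$$|\langle Ue,\sigma Ue\rangle|\le\frac1{12n}$$
for all these $e$ and all three $\sigma$.

Given the label, the next port qubit is then uncorrelated with the earlier ones and is within trace distance $1/(8n)$ of the maximally mixed state. By the triangle inequality, the $n$ qubits of a block are within trace distance $1/8$ of the maximally mixed state. The conditional mean of $X$ is therefore at most $1/4$.

Accept when the average of the $\nu$ values of $X$ exceeds $1/2$. The deviations of these values from their conditional means are orthogonal, so their average has second moment at most $4^\ell/\nu$. By Chebyshev's inequality, the error probability is at most $4^{\ell+1}/\nu$ in Ideal Dynamics and at most $4^{\ell+2}/\nu$ in the other two cases. Since $\ell+1=n-m$, these are the stated bounds. ∎
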